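\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exm}[subsubsection]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Poin}{Poin}

\begin{document}

\title[Nonlinear fibrations of arrangement complements]
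{Nonlinear Fibrations of Arrangement Complements and Their Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Cohen proved that a linear fibration of a hyperplane arrangement complement by punctured lines is pulled back from a bundle of configuration spaces. We replace linearity by a condition on the cohomology ring which is necessary and sufficient. It holds for every fibration, even up to homotopy, with a section, a finite graph as fiber, and homologically trivial monodromy. For indecomposable arrangements we find all such fibrations: they are linear, with one exception on each braid arrangement. We deduce that the group of a central arrangement of rank $r$ is an almost direct product of $r$ free groups if and only if the complement is isomorphic, as a variety, to that of a fiber-type arrangement.
\end{abstract}

\maketitle

\section*{Introduction}

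Write $F(\C,d)$ for the space of ordered $d$-tuples of distinct complex numbers. Forgetting a point gives the Fadell--Neuwirth bundle $F(\C,d+1)\to F(\C,d)$, see \cite{FN}. Its pullback along a map $g=(g_1,\dots,g_d):Y\to F(\C,d)$ is
\[
\{(y,z)\in Y\times\C \mid z\neq g_i(y)\text{ for all } i\}\longrightarrow Y .
\]
For $d\ge1$, we call this a {\em configuration bundle}, with {\em root map} $g$. It has a section, and its monodromy consists of pure braids, which act trivially on the homology of the fiber.

An arrangement $\A$ is {\em strictly linearly fibered} over $\B$ if a linear projection restricts to a bundle of complements $M(\A)\to M(\B)$ whose fiber is a punctured line. It is {\em fiber-type} if this can be repeated down to a point \cite{FR1}. Our starting point is the following result.

\begin{thm*}[Cohen \cite{C}, Theorem 1.1.5]
If $\A$ is strictly linearly fibered over $\B$, then $M(\A)\to M(\B)$ is a configuration bundle.
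\end{thm*}

The group $G$ of a fiber-type arrangement is an {\em almost direct product} of free groups: an iterated semidirect product of nontrivial finitely generated free groups, with trivial actions on their abelianizations \cite{FR1}. Cohen's theorem shows that the actions are by pure braids. He used this to prove that $G$ is strongly poly-free, hence has trivial Whitehead group, and to determine the Lie algebra $\gr G$ of the lower central series.

These consequences have since been extended, the first to the Farrell--Jones conjecture for normally poly-free groups \cite{BKW}, and the second to loop spaces of subspace arrangements \cite{CCX}. The bundle theorem itself has been generalized to modular flats of any rank by Falk and Proudfoot \cite{FP}, and to abelian and toric arrangements by Bibby and Delucchi \cite{BD} and by Bibby, Cohen, and Delucchi \cite{BCD}. In each of these bundle theorems, the projection is given in advance as a linear map or a group homomorphism. The converses known to us also depend on coordinates. Terao \cite{T} relates linear fibrations to modular flats, while Bj\"orner and Ziegler \cite{BZ} and Peeva \cite{Pe} recognize fiber-type arrangements using the basis of $H^1$ given by the hyperplanes. A homotopy equivalence need not respect that basis.

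Here we remove the linearity hypothesis. Let $U$ be the complement of any essential arrangement in $\C^\ell$, and let $V$ be a direct summand of $H^1(U;\Z)$. Theorem \ref{thm:main} asserts that $V$ comes from the base of an algebraic configuration bundle $U\to Y$ if and only if
\[
V^\ell=0\qquad\text{and}\qquad V\cdot H^1(U;\Z)=H^2(U;\Z).
\]
The base $Y$ is again an arrangement complement. No map is given at the outset; the projection and the root map are constructed from $V$. Theorem \ref{thm:class} lists the resulting bundles when $U$ is not a product.

We then determine exactly which arrangement complements are, up to homotopy, towers of configuration bundles (Theorem \ref{thm:converse}). They are those whose indecomposable factors are fiber-type. In particular, an indecomposable arrangement with the rational cohomology ring of a fiber-type arrangement is itself fiber-type. Moreover, {\em every} almost direct product decomposition of its projective group has pure braid monodromy (Corollary \ref{cor:series}). This settles, for all aspherical arrangements, when the group is an almost direct product of free groups. We do not settle this for non-aspherical arrangements, see Remark \ref{rem:open}.

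The criterion is in the spirit of the Castelnuovo--de Franchis theorem and its extensions by Catanese \cite{Ca} and Arapura \cite{Ar}. Its proof uses initial degenerations of linear varieties, which are familiar in tropical geometry \cite{AK,Tev}, and the count of critical points due to Orlik and Terao \cite{OT2}. The exceptional fibration is Kapranov's family of rational normal curves \cite{Ka}. The argument which isolates it is close to the study of modularly complemented lattices by Kahn and Kung \cite{KK}.

\begin{conv}
From now on, $\A=\{\ker\alpha_e\}_{e\in E}$ is a central, essential arrangement in $\C^{\ell+1}$, and $U=U(\A)\subset\PP^\ell$ is its projective complement, so that $M(\A)\cong U\times\C^*$. Sending a hyperplane to infinity identifies $U$ with the complement of an essential affine arrangement, and all such complements arise in this way. Flats are regarded as subsets $F\subseteq E$. The essential localization and the restriction are denoted by $\A_F$ and $\A^F$. A {\em unit} is a nowhere vanishing regular function.
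\end{conv}

\section{Fibrations of Arrangement Complements}

\subsection{A Pullback Criterion}\
\medskip

Let $N=H_1(U;\Z)=\Z^E/\Z(1,\dots,1)$, and let $\one_F\in N$ be the indicator vector of $F\subseteq E$. We need four standard facts; for the first, see \cite{OT}.
\begin{enumerate}
\item[(a)] The units of $U$, modulo constants, are the degree zero monomials in the $\alpha_e$, and form the lattice $H^1(U;\Z)=N^*$. They embed $U$ as a closed subvariety of the torus $T=(\C^*)^E/\C^*$. The ring $H^*(U;\Z)$ is the ring of differential forms generated by the $d\log u$, for units $u$. Its top degree is $\ell$. Its relations in degree two are spanned by the elements $(e_1-e_2)\wedge(e_1-e_3)$ for dependent triples $\{e_1,e_2,e_3\}$, where $e$ also denotes the coordinate function on $\Z^E$.
\item[(b)] We have $\chi(U)\ne0$ if and only if $\A$ is irreducible \cite{Cr}. Hence $U\cong U'\times(\C^*)^c$, where $U'$ is a point or the projective complement of an irreducible arrangement.
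\item[(c)] A generic form in $H^1(U;\C)$ has exactly $|\chi(U)|$ zeros on $U$, all nondegenerate \cite{OT2}. Since nondegenerate zeros survive perturbation, no form in $H^1(U;\C)$ has more than $|\chi(U)|$ of them.
\item[(d)] A unit on a product of two irreducible varieties is a product of units on the factors \cite{Ro}.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\A$ be any arrangement with $\ell\ge1$, and let $V\subseteq H^1(U;\Z)$ be a direct summand of corank $d$. The following are equivalent.
\begin{enumerate}
\item $V^\ell=0$ in $H^\ell(U;\Z)$, and $V\cdot H^1(U;\Z)=H^2(U;\Z)$.
\item Up to homotopy equivalence, $U$ is the total space of a fibration $q$ over a connected CW-complex $Z$, with $V=q^*H^1(Z;\Z)$, which has a section, a wedge of $d\ge1$ circles as fiber, and trivial monodromy on the homology of the fiber.
\item There is a regular map $p:U\to Y$ to an arrangement complement of dimension $\ell-1$, with $V=p^*H^1(Y;\Z)$, which is isomorphic as a map of varieties to the configuration bundle of a regular root map $g:Y\to F(\C,d)$.
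\end{enumerate}
If $\A$ is irreducible, it suffices that (1) hold with rational coefficients.
\end{thm}

Clearly (3) implies (2). Assume (2). The section forces the Serre spectral sequence to degenerate, giving exact sequences
\[
0\to H^k(Z)\to H^k(U)\to H^{k-1}(Z)\otimes\Z^d\to0
\]
compatible with multiplication by $H^*(Z)$. Since $H^{\ell+1}(U)=0$, we get $H^\ell(Z)=0$. The section also makes $H^*(Z)$ a quotient of $H^*(U)$, so it is generated in degree one. Condition (1) follows.

It remains to show that (1) implies (3). Let $W=V^\perp\subseteq N$. It is nonzero, since $H^\ell(U)\neq0$. Say that two vectors $\xi,\eta$ of $N$, with coefficients in any field, {\em commute} if all the degree two relations in (a) vanish on $\xi\wedge\eta$. The equality $V\cdot H^1=H^2$ says that $\bigwedge^2N^*$ is spanned by $V\wedge N^*$ and these relations. Therefore,
\begin{equation}\label{eq:commute}
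\text{commuting vectors in $W$ are proportional.}
\end{equation}

We first reduce to the irreducible case. Write $U=U'\times(\C^*)^c$ as in (b), and correspondingly $N=N'\oplus N''$.

Suppose $d=1$. As $V^\ell=0$, the map from $U$ to the torus with character lattice $V$ has fibers of positive dimension. So $U$ is invariant under the one-parameter subgroup determined by $W$. Since $\chi(U')\neq0$, we have $W\subseteq N''$, and $p$ is the projection along a factor $\C^*$.

Suppose $d\ge2$. Vectors in $N''$ commute with all vectors. By \eqref{eq:commute}, the projection $W\to N'$ is injective modulo every prime. Thus $W$ is the graph of the restriction of a homomorphism $N'\to N''$ to a summand of $N'$. Such a homomorphism defines an automorphism $(x,t)\mapsto(x,u(x)t)$ of $U$, by means of which we may assume $W\subseteq N'$. Then $V=V'\oplus H^1((\C^*)^c)$, where $V'$ satisfies (1) on $U'$. It is enough to prove (3) for $U'$.

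The case $\ell=1$ is trivial. For the remainder of this section, $\A$ is irreducible, $\ell\ge2$, and (1) holds over $\Q$. The spaces $N$, $V$, $W$ and all cohomology are now taken over $\Q$. A {\em unit in $V$} is one whose class lies in $V$.

\subsection{The Punctures of the Generic Fiber}\
\medskip

Let $B\subseteq H^*(U)$ be the subalgebra generated by $V$. Let $K$ be the algebraic closure in $\C(U)$ of the field generated by the units in $V$. We have $V^\ell=0$ and $V^{\ell-1}\cdot H^1(U)=H^\ell(U)\neq0$, so $K$ has transcendence degree $\ell-1$ over $\C$. Thus $\C(U)$ is the function field of a smooth, projective, geometrically irreducible curve over $K$.

Call a closed point $\nu$ of this curve a {\em puncture} if some unit of $U$ has nonzero order at $\nu$. There are finitely many punctures, and a unit of order zero at all of them lies in $K$. The orders of the units at a puncture $\nu$ define a nonzero vector $w=w(\nu)\in W$, represented by $w_e=\nu(\alpha_e/\alpha_{e_0})$ for a fixed $e_0$. The residue field $\kappa(\nu)$ is finite over $K$.

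Fix a puncture. Let $c_1>\dots>c_s$ be the values of $w$, so $s\ge2$. The sets $E_j=\{e\mid w_e\ge c_j\}$ are flats. Put $E_0=\emptyset$, and let $\A_j$ be the restriction of $\A_{E_j}$ to $E_{j-1}$. The hyperplanes of $\A_j$ correspond to the classes of elements of $E_j\setminus E_{j-1}$ whose forms are proportional modulo the forms in $E_{j-1}$. Let $S_w\subseteq N$ consist of the vectors which are constant on each such class, for all $j$.

Let $U_w\subset T$ consist of the points whose coordinates in $E_j\setminus E_{j-1}$ satisfy, for each $j$, all the linear relations which hold among the corresponding forms modulo the forms in $E_{j-1}$. The quotient of $U_w$ by the one-parameter subgroup $w$ is the arrangement complement
\begin{equation}\label{eq:Yw}
Y_w\cong U(\A_1)\times\dots\times U(\A_s)\times(\C^*)^{s-2}.
\end{equation}
It has dimension $\ell-1$, and $H_1(Y_w)=S_w/\Q w$.

\begin{lem}\label{lem:initial}
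We have $\C(Y_w)\subseteq\kappa(\nu)$ and $S_w\cap W=\Q w$. Restriction induces an isomorphism $B\cong H^*(Y_w)$.
\end{lem}
\begin{proof}
The leading coefficients at $\nu$ of the functions $\alpha_e/\alpha_{e_0}$ satisfy the equations of $U_w$. They define a $\kappa(\nu)$-valued point of $Y_w$, at which each unit of order zero evaluates to its residue. The units in $V$ lie in $K$, so are their own residues, and they generate a field of transcendence degree $\ell-1=\dim Y_w$. Hence this point is generic. In characteristic zero, differential forms inject under field extension. So an element of $\bigwedge V$ vanishes on $U$ if and only if it vanishes as a form over $K$, if and only if it vanishes on $Y_w$. Thus $B$ embeds in $H^*(Y_w)$.

Every $\xi\in S_w$ commutes with $w$. Indeed, on a dependent triple, either $w$ is constant, or $w_{e_1}>w_{e_2}=w_{e_3}$ after reordering. In the second case $\xi_{e_2}=\xi_{e_3}$ as well. In both cases, the relation of the triple vanishes on $\xi\wedge w$. By \eqref{eq:commute}, $S_w\cap W=\Q w$. Dually, $V$ maps onto $H^1(Y_w)$, which generates $H^*(Y_w)$.
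\end{proof}

\begin{lem}\label{lem:free}
The vectors $w(\nu)$ span $W$, and $\Poin(U,t)=(1+dt)\Poin(B,t)$.
\end{lem}
\begin{proof}
Let $V_0\supseteq V$ be the annihilator of all the $w(\nu)$. The units in $V_0$ lie in $K$, so $V_0$ embeds in $H^1(Y_w)$ as in the previous proof. Since $V$ already maps onto this space, $V_0=V$.

Let $a_1,\dots,a_d$ be a basis of $H^1(U)$ modulo $V$. Since $V\cdot H^1=H^2$, the elements $1,a_1,\dots,a_d$ generate $H^*(U)$ as a $B$-module. Suppose $b_0+\sum b_ia_i=0$ with $b_i\in B$. Taking the residue at $\nu$ gives $\sum a_i(w(\nu))\,b_i=0$. The $w(\nu)$ span $W$, so $b_i=0$ for $i\ge1$, and then $b_0=0$.
\end{proof}

For a proper nonempty flat $F$, put $Y_F=U(\A_F)\times U(\A^F)$. This is an open subset of the exceptional divisor of the blow-up of $\PP^\ell$ along $F$, or of the hyperplane itself if $F$ has rank one.

\begin{prop}\label{prop:flats}
We have $d\ge2$. Each puncture $\nu$ is the order of vanishing along $Y_F$ for some flat $F$. In particular, $w(\nu)=\one_F$ and $\kappa(\nu)=\C(Y_F)$.
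\end{prop}
\begin{proof}
By the two lemmas, $(1-d)\chi(Y_w)=\chi(U)\neq0$. Hence $d\ge2$, and $s=2$ in \eqref{eq:Yw}. So $Y_w=Y_F$ with $F=E_1$. By Lemma \ref{lem:initial}, the center of $\nu$ on the blow-up is the generic point of the divisor $Y_F$. The local ring there is a discrete valuation ring, so it is the valuation ring of $\nu$.
\end{proof}

\subsection{Construction of the Root Map}\
\medskip

Let $\nu_0,\dots,\nu_m$ be the punctures, with flats $F_0,\dots,F_m$ and degrees $k_i=[\C(Y_{F_i}):K]$. Principal divisors have degree zero, so
\begin{equation}\label{eq:sum}
k_0\one_{F_0}+\dots+k_m\one_{F_m}=0\quad\text{in } N.
\end{equation}
As these vectors span $W$, we have $m\ge d$. Let $\gamma$ be the genus of the generic fiber.

\begin{prop}\label{prop:genus}
We have $\gamma=0$, $m=d$, and $k_i=1$ for all $i$.
\end{prop}
\begin{proof}
Choose a smooth variety $Y^0$ with function field $K$, small enough that the following hold. An open subset of $U$ is a family over $Y^0$ of smooth curves of genus $\gamma$ with $\sum k_i$ points removed, and an open subset of each $Y_{F_i}$ is a finite \'etale cover of $Y^0$ of degree $k_i$.

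Put $\beta=|\Poin(B,-1)|$. Then $|\chi(Y_{F_i})|=\beta$ for all $i$, and $|\chi(U)|=(d-1)\beta\ne0$. By (c), a generic form $b\in V\otimes\C$ has $\beta$ zeros on $Y_{F_i}$, all nondegenerate. These zeros avoid any given proper closed subset $D$. Indeed, the forms in $V$ span the cotangent space at every point of $Y_{F_i}$, so the pairs $(y,b)$ with $y\in D$ and $b(y)=0$ form a variety of dimension less than $\dim V$. Consequently $b$ has exactly $\beta/k_i$ zeros on $Y^0$, all nondegenerate. In particular, the $k_i$ have a common value $k$.

Let $C$ be the fiber over one of these zeros. A generic form $a\in H^1(U;\C)$ has nonzero residues at all $k(m+1)$ missing points of $C$. Its zeros on $C$ are simple by Bertini's theorem, since $C$ is immersed in $T$. So there are $2\gamma-2+k(m+1)$ of them.

Take local coordinates $(y,z)$, with $y$ on $Y^0$ and $z$ along the fibers, and write $a=a_y\,dy+a_z\,dz$ and $b=b_y\,dy$. For $\epsilon\ne0$, the zeros of $b+\epsilon a$ are the solutions of
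\[
b_y+\epsilon a_y=0,\qquad a_z=0.
\]
Each point just counted is a nondegenerate solution at $\epsilon=0$, so it persists for small $\epsilon$. By (c),
\[
(d-1)\beta\ \ge\ \frac{\beta}{k}\bigl(2\gamma-2+k(m+1)\bigr).
\]
That is, $(m-d)+2\gamma/k+(2-2/k)\le0$. All three terms are nonnegative, so all three vanish.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
We now have $\C(Y_{F_i})=K\subset\C(U)$ for every $i$. By Lemma \ref{lem:initial}, each unit of $Y_{F_i}$ has a power which is a unit of $U$ in $V$. Since $U$ is normal, it is itself a unit of $U$ in $V$. Conversely, the units in $V$ restrict to units of $Y_{F_i}$. The coordinate ring of $Y_{F_i}$ is generated by its units, so all the $Y_{F_i}$ are identified with a single variety $Y$. We obtain a regular map $p:U\to Y$ with $p^*H^1(Y)=V$. As the units of $Y$ are exactly the units in $V$, this holds over $\Z$ as well.

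The generic fiber is $\PP^1_K$, with the rational points $\nu_0,\dots,\nu_d$ as punctures. Choose a unit $t$ of order one at $\nu_0$, for instance $\alpha_e/\alpha_{e'}$ with $e\in F_0$ and $e'\notin F_0$. For $1\le i\le d$, let $u_i\in\C(U)$ be the function with divisor $\nu_i-\nu_0$, scaled by an element of $K$ so that $u_it$ has value $1$ at $\nu_0$.

We claim that $u_i$ is a unit of $U$. By Lemma \ref{lem:free}, the divisors of units have finite index in the group of degree zero divisors supported on the punctures. So $u_i^n=\lambda v$ for some $n\ge1$, some $\lambda\in K^\times$, and some unit $v$. Evaluating at $\nu_0$ shows that $\lambda^{-1}$ is the residue of the unit $vt^n$, which is a unit of $Y_{F_0}=Y$. Thus $u_i^n$ is a unit, and so is $u_i$.

For $i\ne j$, the function $u_i-u_j$ has no pole on $\PP^1_K$, so it lies in $K$. It equals its value at $\nu_j$, which is the residue of the unit $u_i$. Hence $u_i-u_j$ is a unit of $Y_{F_j}=Y$. Therefore, the functions $g_i=u_1-u_i$ define a regular map $g:Y\to F(\C,d)$. Put $z=u_1$, so that $u_i=z-g_i$. Comparing divisors, the $u_i$ and the units in $V$ generate all the units of $U$. So
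\[
\OO(U)=\OO(Y)\bigl[z,(z-g_1)^{-1},\dots,(z-g_d)^{-1}\bigr],
\]
with $z$ transcendental over $K$. This is the coordinate ring of the configuration bundle of $g$.
\end{proof}

\begin{rem}
Rational coefficients do not suffice for reducible arrangements. On $(\C\setminus\{0,1\})\times\C^*$, the class of the unit $x(x-1)t^3$ spans a summand which satisfies (1) over $\Q$. The fibers of this unit have genus one.
\end{rem}

\section{Fiber-Type Arrangements}

\subsection{Indecomposable Arrangements}\
\medskip

\begin{defn}
An arrangement $\A$ of rank at least two is {\em decomposable} if, for some choice of hyperplane at infinity, the resulting affine arrangement is a product of two arrangements in spaces of positive dimension.
\end{defn}

Equivalently, some restriction $\A^{\{e\}}$ is reducible. In matroid terms, $\A$ is then a parallel connection, compare \cite{EF,FP}. An indecomposable arrangement of rank at least three is irreducible. Splitting repeatedly, we can write $U(\A)\cong U(\A_1)\times\dots\times U(\A_n)$ with each $\A_i$ indecomposable. We call the $\A_i$ {\em indecomposable factors} of $\A$.

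\begin{lem}\label{lem:product}
If $\A$ is indecomposable, then $U$ is not isomorphic to a product of two varieties of positive dimension.
\end{lem}
\begin{proof}
Suppose $U=U_1\times U_2$. By (d), $N=N_1\oplus N_2$, with both summands nonzero. The vectors $\one_{\{e\}}$ span $N$, subject only to the relation that their sum is zero. So one of them, $\one_{\{e\}}$, has nonzero components in both summands.

The order of vanishing along $D=U(\A^{\{e\}})$ is then a nontrivial valuation on each $\C(U_i)$. Its residue field on $\C(U_i)$ has transcendence degree less than $\dim U_i$. Hence the units of order zero coming from $U_1$ and from $U_2$ restrict to functions on $D$ of total transcendence degree at most $\ell-2$. They generate a sublattice of corank one in $\one_{\{e\}}^\perp$. Now $D$ is a closed subvariety, of dimension $\ell-1$, of the torus with character lattice $\one_{\{e\}}^\perp$. It follows that $D$ is invariant under a one-dimensional subtorus. So $\chi(D)=0$, and $\A^{\{e\}}$ is reducible by (b).
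\end{proof}

\begin{lem}\label{lem:base}
Let $\A$ be indecomposable, with $\ell\ge2$. Then the base $Y$ in Theorem \ref{thm:main} is not a product of two varieties of positive dimension.
\end{lem}
\begin{proof}
Suppose $Y=Y_1\times Y_2$. Replacing $z$ by $(z-g_1)/(g_2-g_1)$, we may assume $g_1=0$ and $g_2=1$. For $i>2$, fact (d) gives $g_i=u(y_1)v(y_2)$. A nonconstant function takes all but finitely many values, and $g_i$ omits the value $1$. So $u$ or $v$ is constant.

For the same reason, a nonconstant $g_i$ depending on $y_1$ and a nonconstant $g_j$ depending on $y_2$ would agree somewhere. Thus all the $g_i$ depend on the same factor. The other factor splits off from $U$, contrary to Lemma \ref{lem:product}.
\end{proof}

\subsection{Classification of the Fibrations}\
\medskip

A flat $F$ of rank $\ell$ is a point $P\in\PP^\ell$. It is {\em modular} if the intersection of any two hyperplanes missing $P$ lies in a hyperplane of $\A$ through $P$. In this case, projection from $P$ makes $\A$ strictly linearly fibered over $\A_F$, see \cite{T}.

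The braid arrangement of rank $\ell+1$ has $U=\mathcal M_{0,\ell+3}$, the moduli space of distinct points $y_0,\dots,y_{\ell+1},\infty$ on $\PP^1$. Forgetting $y_i$ is a projection from a modular point. Forgetting $\infty$ is not linear, but it differs from the other forgetful maps by an automorphism of $U$.

\begin{thm}\label{thm:class}
Let $\A$ be indecomposable, with $\ell\ge2$, and let $V$ satisfy condition (1) of Theorem \ref{thm:main} over $\Q$. Then either $p$ is the projection from a modular point, or $\A$ is the braid arrangement and $p$ forgets $\infty$.
\end{thm}
\begin{proof}
We have $Y\cong U(\A_{F_i})\times U(\A^{F_i})$ for each $i$. By Lemma \ref{lem:base}, each $F_i$ is a hyperplane or a point. They are not all hyperplanes, since \eqref{eq:sum} would then give $W=N$.

Let $F=F_i$ be a point. By Lemma \ref{lem:free}, $\Poin(M(\A),t)=(1+dt)\Poin(M(\A_F),t)$. Thus $|E\setminus F|=d$ and $b_2(M(\A))=b_2(M(\A_F))+d|F|$. On the other hand, $b_2(M(\A))$ is the sum of $|X|-1$ over the flats $X$ of rank two. The flats contained in $F$ contribute $b_2(M(\A_F))$, and those meeting $F$ in one element contribute $d|F|$. So no flat of rank two misses $F$, and $F$ is modular.

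For this $F$, the space $S_{\one_F}$ consists of the vectors which are constant on $E\setminus F$. Any $d$ of the vectors $\one_{F_j}$ are independent, and $d\ge2$. So by Lemma \ref{lem:initial},
\begin{equation}\label{eq:nonconstant}
\one_{F_j}\text{ is not constant on }E\setminus F_i,\quad\text{if $F_i$ is a point and $j\ne i$.}
\end{equation}
By \eqref{eq:sum} and Proposition \ref{prop:genus}, every $e\in E$ lies in the same number of the $F_j$.

Suppose that some $F_j$ is a hyperplane $\{e\}$. By \eqref{eq:nonconstant}, $e$ lies in no other $F_i$. So the $F_i$ partition $E$. Two modular flats of rank $\ell\ge2$ cannot be disjoint. Hence exactly one $F_i$ is a point, and the others are the hyperplanes missing it. Then $V=H^1(U(\A_{F_i}))$, and $p$ is the projection from that point.

Suppose now that the $F_i$ are all points $P_0,\dots,P_d$. Every hyperplane of $\A$ misses the same number $\mu$ of them. By \eqref{eq:nonconstant}, any two of them are both missed by some hyperplane, so $\mu\ge2$.

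The span of any set of the $P_i$ is an intersection of hyperplanes of $\A$. This follows by induction. Suppose $Z$ is cut out by forms of $\A$ and $P_i\notin Z$. Fix one of these forms which is nonzero at $P_i$, and use it to modify the others so that they vanish at $P_i$. By modularity, the new forms define hyperplanes of $\A$, and they cut out the span of $Z$ and $P_i$. Since $\mu>0$, it follows that the $P_i$ span $\PP^\ell$.

Take any $\ell+1$ independent points among the $P_i$ as coordinate points. The coordinate hyperplanes belong to $\A$. By modularity, the result of eliminating a variable between two distinct forms of $\A$ is again a form of $\A$, up to a scalar. Suppose some form involves three or more variables. After eliminating and rescaling, $\A$ contains
\[
x_0+x_1+x_2,\qquad x_0+x_2,\qquad x_1+x_2,\qquad x_0-x_1.
\]
If it contains $x_0-cx_1$ for a positive integer $c$, then it contains $(1+c)x_1+x_2$, and hence $x_0-(1+c)x_1$. This is impossible, as $\A$ is finite. Therefore no hyperplane of $\A$ misses three independent points among the $P_i$.

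Nor are three of the $P_i$ collinear. For if $P,P',P''$ are collinear, choose $Q$ among the $P_i$ off their line. A hyperplane missing $P$ and $Q$ also misses $P'$ or $P''$, giving three independent points. Hence $\mu=2$, and for all $i\ne j$ some hyperplane $H_{ij}\in\A$ misses exactly $P_i$ and $P_j$.

A coordinate hyperplane misses two points, so the $P_i$ are dependent. A minimal dependent subset containing $P_i$ but not $P_j$ would force $P_i\in H_{ij}$. So the only minimal dependent subset is the whole set. Thus there are $\ell+2$ points in general position, and $\A$ consists of the hyperplanes spanned by $\ell$ of them. This is the braid arrangement, with $P_i$ the point where all $y_j$, $j\neq i$, coincide. The punctures of the map which forgets $\infty$ are the exceptional divisors over these points. So that map has the same $W$ as $p$, and therefore equals $p$.
\end{proof}

\subsection{The Lie Algebra Associated to the Lower Central Series}\
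\medskip

The holonomy Lie algebra $\h(X)$ of a space $X$ is the free Lie algebra on $H_1(X;\Q)$, modulo the ideal generated by the image of $H_2(X;\Q)$ under the dual of the cup product. For an arrangement complement, $\h(X)\cong\gr\pi_1(X)\otimes\Q$ by Kohno \cite{Ko}.

\begin{defn}
A graded Lie algebra $\h$ over $\Q$, finitely generated in degree one, is a {\em tower of length $n$} if it has graded ideals $0=I_0\subset I_1\subset\dots\subset I_n=\h$ such that each $I_j/I_{j-1}$ is nonzero and freely generated by its degree one part.
\end{defn}

By Falk and Randell \cite{FR1,FR2}, an almost direct product $G$ of $n$ free groups is residually nilpotent, $\gr G$ is torsion-free, and $\gr G\otimes\Q$ is a tower of length $n$.

\begin{lem}\label{lem:tower}
Suppose $\h(U)$ is a tower of length $n$, and let $V\subset H^1(U;\Q)$ be the annihilator of the degree one part of $I_1$. Then $V\cdot H^1=H^2$, $V^n=0$, and $n\ge\ell$.
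\end{lem}
\begin{proof}
Let $V_j$ be the annihilator of the degree one part of $I_{n-j}$, so $V_0=0$, $V_{n-1}=V$, and $V_n=H^1$. The space $W_j=(V_j/V_{j-1})^*$ freely generates an ideal of $\h/I_{n-j}$. So $\bigwedge^2W_j$ embeds in the degree two part of $\h/I_{n-j}$. Dually, every element of $\bigwedge^2(V_j/V_{j-1})$ lifts to an element of $\bigwedge^2V_j$ with zero cup product. That is, $V_j\cdot V_j=V_{j-1}\cdot V_j$. By induction, $V_j^{j+1}\subseteq V_{j-1}^j\cdot V_j=0$. The cases $j=n-1$ and $j=n$ give the assertions.
\end{proof}

\begin{lem}\label{lem:factors}
If $\h'\times\h''$ is a tower of length $n$, then $\h'$ and $\h''$ are towers whose lengths add up to $n$.
\end{lem}
\begin{proof}
Let $I=I_1$. After exchanging the factors if necessary, $I\cap\h''=0$. This is clear if $I$ is one-dimensional. Otherwise, $I\cap\h'$ and $I\cap\h''$ are commuting ideals in a nonabelian free Lie algebra, so one of them is zero.

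Then $[I,\h'']=0$, so the projection of $I$ to $\h''$ is central. Thus $I$ is the graph of a homomorphism from its projection $I'\subseteq\h'$ to the center of $\h''$. This homomorphism vanishes in degrees above one, so it extends to a graded homomorphism $c$ on $\h'$ with central image. The automorphism $(x,y)\mapsto(x,y+c(x))$ carries $I'$ to $I$. Hence $(\h'\times\h'')/I\cong(\h'/I')\times\h''$, and we conclude by induction.
\end{proof}

\begin{thm}\label{thm:converse}
Let $\A$ be a central arrangement of rank $r\ge2$, with group $G=\pi_1(M(\A))$. The following are equivalent.
\begin{enumerate}
\item The indecomposable factors of $\A$ are fiber-type.
\item $M(\A)$ is isomorphic, as a variety, to the complement of a fiber-type arrangement.
\item $M(\A)$ is homotopy equivalent to a space obtained from a point by a sequence of configuration bundles.
\item $G$ is an almost direct product of $r$ free groups.
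\item $\gr G\otimes\Q$ is a tower of length $r$.
\item $H^*(M(\A);\Q)$ is isomorphic, as a graded ring, to the cohomology of the complement of a fiber-type arrangement.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). In each factor, send the hyperplane at the bottom of its tower to infinity. The product of the resulting affine arrangements, and of the origin in $\C$, is fiber-type with complement $M(\A)$. This gives (2), and (2) implies (3) by Cohen's theorem.

In (3), the number of bundles is the top degree of the cohomology, which is $r$. The bundles have sections and homologically trivial monodromy, so (3) implies (4). As recalled above, (4) implies (5). Also, (2) implies (6), and (6) implies (5) because the cohomology ring determines both $r$ and the holonomy Lie algebra.

Assume (5), and let $\A_1,\dots,\A_n$ be any system of indecomposable factors. Then $\h(M(\A))=\Q\times\prod\h(U(\A_i))$. By Lemmas \ref{lem:tower} and \ref{lem:factors}, each $\h(U(\A_i))$ is a tower of length exactly $\dim U(\A_i)$. So it suffices to show that if $\A$ is indecomposable and $\h(U)$ is a tower of length $\ell$, then $\A$ is fiber-type.

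We use induction on $\ell$, the case $\ell=1$ being clear. By Lemma \ref{lem:tower}, Theorem \ref{thm:class} applies to the annihilator $V$ of the degree one part of $I_1$. The braid arrangement is fiber-type, so we may assume that $p$ is the projection from a modular point $F$. Then $I_1$ is generated by the vectors $\one_{\{e\}}$ with $e\notin F$. Hence $\h(U(\A_F))=\h(U)/I_1$, a tower of length $\ell-1$. By Lemma \ref{lem:base}, $\A_F$ is indecomposable. So $\A_F$ is fiber-type by induction, and therefore so is $\A$.
\end{proof}

If $M(\A)$ is aspherical, any almost direct product decomposition of $G$ has exactly $r$ free factors, since their number is the top degree of $H^*(G)$. So the restriction on the number of factors in (4) is then automatic.

\begin{cor}\label{cor:series}
Let $\A$ be indecomposable, and suppose that $\Gamma=\pi_1(U)$ is given as an almost direct product of $\ell$ free groups, in any way. Then the associated normal series is that of a tower of algebraic configuration bundles with total space $U$. In particular, the outer action on each free factor is by pure braids.
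\end{cor}
\begin{proof}
We may assume $\ell\ge2$. Let $L_1$ be the given normal free factor. By Lemma \ref{lem:tower} and Theorem \ref{thm:main}, there is a configuration bundle $p:U\to Y$ whose fiber group $L_2$ has the same image as $L_1$ in $H_1(U;\Q)$. The previous proof shows that $Y$ is the projective complement of an indecomposable fiber-type arrangement. By induction, it suffices to prove $L_1=L_2$.

Both quotients $\Gamma/L_i$ are almost direct products of free groups, and $[\Gamma,L_i]=[L_i,L_i]$. Let $L$ be the image of $L_1$ in $Q=\Gamma/L_2$, and write $Q_k$ for the lower central series. Then $L\subseteq Q_2$. If $L\ne1$, take the largest $k\ge2$ with $L\subseteq Q_k$. We have
\[
[Q,L]=[L,L]\subseteq Q_{2k}\subseteq Q_{k+2}.
\]
So $\gr Q\otimes\Q$ has a nonzero central element of degree $k$. But a nonzero homogeneous central element of a tower gives a nonzero central element of some free quotient $I_j/I_{j-1}$, and so has degree one. Hence $L_1\subseteq L_2$. The reverse inclusion follows in the same way.
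\end{proof}

\subsection{Examples}\
\medskip

The following examples show that the conclusion of Theorem \ref{thm:converse} cannot be sharpened in either of the two obvious ways.

\begin{exm}\label{exm:parallel}
The arrangement $\A$ itself need not be fiber-type. Let $\B$ be defined by
\[
xy(x^2-y^2)\,z(z-x)(z-y).
\]
It is fiber-type, and its only modular point is $x=y=0$. Send $z=0$ to infinity, take the product of two copies of the resulting affine arrangement, and let $\A$ be the cone. Then $U(\A)=U(\B)\times U(\B)$, so $\A$ satisfies the conditions of Theorem \ref{thm:converse}.

Two affine hyperplanes from different copies span a flat with just two elements. So a modular point of $\A$ would lie on all the hyperplanes of one copy, and hence at infinity. It would then give a modular point of $\B$ on $z=0$, and there is none. The freedom to move the base point of a parallel connection, used here, is due to Eschenbrenner and Falk \cite{EF}.
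\end{exm}

\begin{exm}
Even for indecomposable fiber-type arrangements, the complement does not determine the intersection lattice. Let $R=xy(x^2-y^2)\,w(w^2-x^2)(w-y)$. The polynomials
\[
R\cdot z(z^2-x^2)(z-y)\qquad\text{and}\qquad R\cdot z(z^2-y^2)(z-x)
\]
define indecomposable fiber-type arrangements in $\C^4$. The substitution $z\mapsto xy/z$ is an isomorphism between their complements. Each has three flats of rank two with four elements. In the first, all three contain the hyperplane $x=0$. In the second, they have no common hyperplane.
\end{exm}

\begin{rem}\label{rem:open}
The group of an arrangement of rank $r$ may be an almost direct product of more than $r$ free groups. This happens for the hypersolvable arrangements of Jambu and Papadima \cite{JP} which are not fiber-type. They are not aspherical, and they deform to fiber-type arrangements of higher rank with the same group. We do not know whether every such example is a section of an arrangement as in Theorem \ref{thm:converse}. Our method does not apply to them, because Lemma \ref{lem:tower} no longer gives $V^\ell=0$.
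\end{rem}

\end{document}
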